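\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\Sm}{\mathbb{S}^m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Weighted Alexandrov--Fenchel inequalities]{Weighted Alexandrov--Fenchel inequalities for star-shaped hypersurfaces in hyperbolic space and a conjecture of Hu and Li}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k\geq1$ we prove the sharp weighted Alexandrov--Fenchel inequality of Ge, Wang and Wu for all star-shaped $k$-convex hypersurfaces in $\Hn$. In the same class we compare the weighted integral of the $k^{\mathrm{th}}$ mean curvature with all lower weighted integrals and with the quermassintegrals of order at most $k$. The latter comparison was conjectured by Hu and Li. For $k=0$ the inequality of Ge, Wang and Wu fails in every dimension. We find the exact lower bound that replaces it, and the optimal constant in an inequality of Gir\~ao, Pinheiro, Pinheiro and Rodrigues.
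\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a smooth, closed, connected, embedded hypersurface in $\mathbb{R}^n$ or $\Hn$, $n\geq3$. Denote by $\sigma_k$ the $k^{\mathrm{th}}$ elementary symmetric function of its principal curvatures and put $H_k=\sigma_k/\binom{n-1}{k}$. We call $\Sigma$ \emph{$k$-convex} if $H_1,\ldots,H_k\geq0$, and \emph{strictly $k$-convex} if these functions are positive. For convex $\Sigma\subset\mathbb{R}^n$, the Alexandrov--Fenchel inequalities give
$$
\int_\Sigma H_k\,d\Sigma\geq\omega_{n-1}\left(\frac{|\Sigma|}{\omega_{n-1}}\right)^{\frac{n-k-1}{n-1}},
$$
where $\omega_{n-1}=|\mathbb{S}^{n-1}|$. Guan and Li \cite{GL} extended them to star-shaped $k$-convex hypersurfaces. This paper establishes the weighted hyperbolic counterpart of their theorem.

Write the metric of $\Hn$ as $dr^2+(\sinh^2r)h$, with $h$ the round metric of $\mathbb{S}^{n-1}$, and set
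$$
\rho=\cosh r,\qquad p=\langle D\rho,\xi\rangle,
$$
where $\xi$ is the outward unit normal of $\Sigma$. The hypersurface is \emph{star-shaped} if $p>0$. It is \emph{horospherically convex} if its principal curvatures are at least $1$, and \emph{static convex} if they are at least $p/\rho$. If $\Omega$ is the region bounded by $\Sigma$, the weighted curvature integrals are
$$
\I_{-1}=\int_\Sigma p\,d\Sigma=n\int_\Omega\rho,\qquad \I_k=\int_\Sigma\rho H_k\,d\Sigma\quad(0\leq k\leq n-1),
$$
and the quermassintegrals are $W_0=\mathrm{Vol}(\Omega)$, $W_1=|\Sigma|/(n-1)$ and
$$
W_{l+1}=\frac1{n-l-1}\left(\int_\Sigma H_l\,d\Sigma-lW_{l-1}\right)\quad(1\leq l\leq n-2).
$$
We write $S_R$ for the geodesic sphere $\{r=R\}$.

In their work on the Penrose inequality for the Gauss--Bonnet--Chern mass, Ge, Wang and Wu \cite{GWW} proved that
\begin{equation}\label{GWW}
\int_\Sigma\rho H_k\,d\Sigma\geq\omega_{n-1}\left[\left(\frac{|\Sigma|}{\omega_{n-1}}\right)^{\frac{2n}{(k+1)(n-1)}}+\left(\frac{|\Sigma|}{\omega_{n-1}}\right)^{\frac{2(n-k-1)}{(k+1)(n-1)}}\right]^{\frac{k+1}2}
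\end{equation}
for horospherically convex $\Sigma$ and odd $k$, and conjectured the same for even $k$. The case $k=1$ is due to de Lima and Gir\~ao \cite{dLG}, who only required $\Sigma$ to be star-shaped with $H_1>0$. Gir\~ao, Pinheiro, Pinheiro and Rodrigues \cite{GPPR}, using Euclidean results from \cite{GR}, disproved the conjecture for $(n,k)=(3,0)$. They also proved it for even $k$ with a factor $\left(\frac{n-1}n\right)^2$ in front of the first term in the bracket. For $k=0$ their proof covers star-shaped hypersurfaces with $H_1\geq1$.

Hu, Li and Wei \cite{HLW} then proved \eqref{GWW} for all $k\geq1$, still under horospherical convexity. More generally, they bounded $\I_k$ sharply in terms of $W_l$ for $0\leq l\leq k$. Hu and Li \cite{HL} treated static convex hypersurfaces, and conjectured that these bounds hold for all star-shaped $k$-convex hypersurfaces \cite[Conjecture 1.12]{HL}. They also conjectured a sharp bound for $\I_k$ in terms of $\I_l$, $l<k$, under static convexity. This second conjecture was recently proved by Xu \cite{Xu} and by Bi and Hu \cite{BH}. Its cases $(k,l)=(0,-1)$ and $(1,-1)$ were known without static convexity, by work of Li and Xu \cite{LX} and of Scheuer and Xia \cite{SX}. For convex $\Sigma$, one can also deduce \eqref{GWW}, $k\geq2$, from \cite{dLG} and the unweighted inequalities of Wei and Zhang \cite{WZ}, because $\I_k^2\geq\I_{k-1}^2+(\int_\Sigma H_k)^2$.

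We have three main results. The first shows what cannot be expected of \eqref{GWW}.

\begin{theorem}\label{thm1}
Let $n\geq3$.
\begin{enumerate}
\item[(i)] Every $S_R$ is a smooth limit of horospherically convex hypersurfaces that violate \eqref{GWW} with $k=0$.
\item[(ii)] For $1\leq k\leq n-2$, there is an embedded, strictly $k$-convex sphere in $\Hn$ that violates \eqref{GWW}.
\end{enumerate}
\end{theorem}

The second gives the correct bound for $k=0$. For $R>0$, define $a=a(R)\in(0,R)$ by
\begin{equation}\label{defa}
(n-1)\int_a^R\sinh^{n-2}r\,dr=\frac{\sinh^{n-1}R}{\cosh R},
\end{equation}
and define $\J:(0,\infty)\to(0,\infty)$ parametrically (see Proposition \ref{profile}) by
\begin{equation}\label{defJ}
\alpha=\sinh^{n-1}a+\frac{\cosh a}{\cosh R}\sinh^{n-1}R,\qquad\J(\alpha)=\cosh a\,\sinh^{n-1}R.
\end{equation}

\begin{theorem}\label{thm2}
If $\Sigma\subset\Hn$ is star-shaped and $H_1\geq0$, then
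\begin{equation}\label{kzero}
\int_\Sigma\rho\,d\Sigma>\omega_{n-1}\J\left(\frac{|\Sigma|}{\omega_{n-1}}\right)>\omega_{n-1}\left[\frac{n-1}{n+1}\left(\frac{|\Sigma|}{\omega_{n-1}}\right)^{\frac{2n}{n-1}}+\left(\frac{|\Sigma|}{\omega_{n-1}}\right)^2\right]^{\frac12}.
\end{equation}
For each $\alpha>0$ there are such hypersurfaces with $|\Sigma|\to\omega_{n-1}\alpha$ and $\int_\Sigma\rho\to\omega_{n-1}\J(\alpha)$. In the inequality between the outer terms of \eqref{kzero}, the constant $\frac{n-1}{n+1}$ is optimal, even if one assumes $H_1\geq1$.
\end{theorem}

The third is the principal result of the paper. It proves \cite[Conjecture 1.12]{HL} in full, and it extends the comparison of Xu, Bi and Hu to star-shaped $k$-convex hypersurfaces.

\begin{theorem}\label{thm3}
Let $0\leq k\leq n-1$ and let $\Sigma\subset\Hn$ be star-shaped and $k$-convex. Let $R>0$ be determined by either of the following conditions:
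\begin{enumerate}
\item[(a)] $\I_l(S_R)=\I_l(\Sigma)$, for some $-1\leq l\leq k-1$;
\item[(b)] $W_l(S_R)=W_l(\Sigma)$, for some $0\leq l\leq k$.
\end{enumerate}
Then
$$
\int_\Sigma\rho H_k\,d\Sigma\geq\omega_{n-1}\cosh^{k+1}R\,\sinh^{n-k-1}R,
$$
with equality if and only if $\Sigma=S_R$. In particular, for $1\leq k\leq n-1$, inequality \eqref{GWW} holds for all star-shaped $k$-convex hypersurfaces, with equality only for the spheres $S_R$.
\end{theorem}

By Theorem \ref{thm1}(ii), star-shapedness cannot be omitted for $1\leq k\leq n-2$. We do not determine the best constant for $k=0$ in the smaller horospherically convex class. By Theorems \ref{thm1} and \ref{thm2} it lies in $[\frac{n-1}{n+1},1)$, and the argument of \cite{GPPR} ties it to an open problem on convex surfaces of least moment of inertia \cite{FLL}.

The proof of Theorem \ref{thm3} uses two flows. One is a deformation of the flow of Scheuer and Xia \cite{SX}. The other modifies the flow of Brendle, Guan and Li \cite{BGL} used in \cite{HLW}. That flow has speed $\dv(T_{k-1}\nabla\rho)/(k\sigma_k)$, where $T_{k-1}$ is a Newton tensor, and it is not known to preserve star-shapedness. We replace $\rho$ by $\log\rho$. The new flow still preserves $W_k$, it does preserve star-shapedness, and a refinement of Newton's inequality shows that it decreases $\I_k$.

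\section{Variation formulae}

From now on $m=n-1$, $\omega=\omega_{n-1}$ and $\lambda=\sinh r$. Let $A$ be the shape operator of $\Sigma$, with eigenvalues $\kappa_1,\ldots,\kappa_m$, and write $B\cdot B'=\tr(BB')$. We set $\sigma_{m+1}=H_{m+1}=0$.

We use the following standard facts \cite{CNS,HS,Rei}. The Newton tensors $T_0=I$, $T_j=\sigma_jI-AT_{j-1}$ are divergence free. The tensor $T_{j-1}$ is the derivative of $\sigma_j$ with respect to $A$, and $\tr T_{j-1}=(m-j+1)\sigma_{j-1}$, $T_{j-1}\cdot A=j\sigma_j$. Newton's inequality $H_{j-1}H_{j+1}\leq H_j^2$ holds for all real $\kappa_i$. For $k\geq1$, the cone $\Gamma_k=\{A:\sigma_1,\ldots,\sigma_k>0\}$ is a convex connected component of $\{\sigma_k>0\}$, and it is stable under adding positive semidefinite matrices. On $\Gamma_k$ we have $T_0,\ldots,T_{k-1}>0$, the functions $\sigma_k^{1/k}$ and
$$
q=H_k/H_{k-1}
$$
are concave with positive definite derivatives, and $H_k\geq q^k$.

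Since $D^2\rho$ is $\rho$ times the metric,
\begin{equation}\label{basic}
\nabla^2\rho=\rho I-pA,\qquad\nabla p=A\nabla\rho,\qquad\lambda^2=p^2+|\nabla\rho|^2.
\end{equation}
Hence, for $1\leq j\leq m$,
\begin{equation}\label{div}
\dv(T_{j-1}\nabla\rho)=(m-j+1)\rho\sigma_{j-1}-jp\sigma_j=j\tbinom mj(\rho H_{j-1}-pH_j),
\end{equation}
which gives the Minkowski identities
\begin{equation}\label{mink}
\int_\Sigma pH_j\,d\Sigma=\I_{j-1}\qquad(0\leq j\leq m).
\end{equation}
Put $\tau=p/\rho$, $w=\nabla\log\rho$ and $b=I-w\otimes w$. Then
\begin{equation}\label{tauw}
\nabla w=b-\tau A,\quad\nabla\tau=Aw-\tau w,\quad\tau^2+|w|^2=1-\rho^{-2},\quad\rho^{-2}I\leq b\leq I.
\end{equation}
If $\Sigma$ is star-shaped and $\tau$ is constant, then $\Sigma$ is some $S_R$, because $\tau=\tanh r$ at the extrema of $r$.

A star-shaped $\Sigma$ is the graph of a function $r$ on $\Sm$. Let $\varphi=\log\tanh(r/2)$ and $v=(1+|\bar\nabla\varphi|^2)^{1/2}$, where bars refer to $h$. Then $d\Sigma=\lambda^mv\,d\theta$, $p=\lambda/v$, and (see \cite[Section 2.3]{HLW})
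\begin{equation}\label{graph}
\lambda vA=\rho I-(h+d\varphi^2)^{-1}\bar\nabla^2\varphi,\qquad m\lambda H_1=\frac{m\rho}v-\overline{\dv}\,\frac{\bar\nabla\varphi}v.
\end{equation}

\begin{remark}\label{approx}
Adding a small positive constant to $\varphi$ increases $\rho$, and so adds a positive multiple of $I$ to $\lambda vA$. Thus every star-shaped $k$-convex hypersurface is a smooth limit of star-shaped, strictly $k$-convex ones. This deformation is the support function flow of \cite{GPPR} run backwards.
\end{remark}

\begin{proposition}\label{variation}
If $\Sigma$ moves with normal velocity $F\xi$, then for $0\leq j\leq m$
\begin{equation}\label{var}
\frac{dW_j}{dt}=\int_\Sigma FH_j\,d\Sigma,\qquad\frac{d\I_j}{dt}=\int_\Sigma F\big[(j+1)pH_j+(m-j)\rho H_{j+1}\big]d\Sigma.
\end{equation}
\end{proposition}

\begin{proof}
These formulae are well known. One has
\begin{equation}\label{evol}
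\partial_td\Sigma=F\sigma_1d\Sigma,\quad\partial_t\rho=pF,\quad\partial_t\xi=-\nabla F,\quad\partial_tA=-\nabla^2F-F(A^2-I).
\end{equation}
So, with $T_{-1}=0$ and $\sigma_{-1}=0$,
$$
\partial_t(\sigma_jd\Sigma)=\big[-\dv(T_{j-1}\nabla F)+(j+1)F\sigma_{j+1}+(m-j+1)F\sigma_{j-1}\big]d\Sigma.
$$
Integration gives the first formula by induction. Integration against $\rho$ and \eqref{div} give $\frac d{dt}\int\rho\sigma_j=(j+1)\int F(p\sigma_j+\rho\sigma_{j+1})$, which is the second.
\end{proof}

Fix $1\leq k\leq m$ and put $\gamma=k/(m-k+1)$. For $c\geq0$ let
$$
G_c=\frac{1-\tau q}{q+c\tau}=\frac{1+c\tau^2}{q+c\tau}-\tau.
$$
We move star-shaped, strictly $k$-convex hypersurfaces with one of the speeds
\begin{align}
F&=(1-\eps)G_\gamma+\eps G_0\qquad(0\leq\eps<1),\label{flow1}\\
F&=\frac{\dv(T_{k-1}w)}{k\sigma_k}=P\cdot b-\tau,\qquad\text{where }P=\frac{T_{k-1}}{k\sigma_k}.\label{flow2}
\end{align}
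The speed $G_0$ is that of \cite{SX}; its role is to keep $A$ inside $\Gamma_k$. Note that $\tr P=1/q$, and that $\Psi=F+\tau$ is positive in both cases.

\begin{proposition}\label{mono1}
For the speed \eqref{flow1} we have $\frac d{dt}\I_{k-1}\geq-\eps k\I_{k-1}$. Moreover, for each $\Lambda\geq1$ there is a number $K\geq\Lambda^{-2}$ such that
\begin{equation}\label{dI1}
\frac{d\I_k}{dt}\leq K\big(\I_k-2\Lambda\I_{k-1}+\Lambda^2\I_{k-2}\big).
\end{equation}
If $\eps=0$, then $\frac d{dt}\I_{k-1}=0$, and equality in \eqref{dI1} forces $\tau\equiv1/\Lambda$.
\end{proposition}

\begin{proof}
Let $x=\tau q$ and $d\nu=\rho H_{k-1}d\Sigma$. By \eqref{mink},
\begin{equation}\label{moments}
\int d\nu=\int x\,d\nu=\I_{k-1},\qquad\int q\,d\nu=\I_k,\qquad\int\tau\,d\nu=\I_{k-2}.
\end{equation}
The claims on $\I_{k-1}$ follow from $\tau<1$ and
$$
\frac{d\I_{k-1}}{dt}=(m-k+1)\int F(q+\gamma\tau)\,d\nu=\eps k\int\tau\left(\frac1q-\tau\right)d\nu.
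$$
Newton's inequality and \eqref{mink} give $(m-k)\int F\rho H_{k+1}\,d\Sigma\leq(m-k)\int(q^2\Psi-q)\,d\nu$. Since $k+1-(m-k)\gamma=1+\gamma$, we obtain
\begin{align*}
\frac{d\I_k}{dt}&\leq\int\Big[\big((k+1)x+(m-k)q^2\big)F-(m-k)q(1-x)\Big]d\nu\\
&=(1-\eps)(1+\gamma)\int\frac{x(1-x)}{q+\gamma\tau}\,d\nu+\eps(k+1)\int\frac{x(1-x)}q\,d\nu.
\end{align*}
Expanding the squares, one checks the identity
$$
(\Lambda^2+c)\frac{x(1-x)}{q+c\tau}=q-2\Lambda x+\Lambda^2\tau-\frac{q^2(\Lambda\tau-1)^2+c\tau^2(q-\Lambda)^2}{q+c\tau}.
$$
We integrate it for $c=\gamma$ and $c=0$ and use \eqref{moments}. This gives \eqref{dI1} and its equality case, with
$K=(1-\eps)\frac{1+\gamma}{\Lambda^2+\gamma}+\eps\frac{k+1}{\Lambda^2}\geq\Lambda^{-2}$.
\end{proof}

The second flow requires an algebraic inequality. Its proof uses the cubic strengthening of Newton's inequality, which goes back to Rosset \cite{Ros}.

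\begin{proposition}\label{algebra}
Let $\kappa\in\mathbb{R}^m$ and fix an index $i$. Let $t_j$ be the $j^{\mathrm{th}}$ elementary symmetric function of $(\kappa_l)_{l\neq i}$, and put $U=(m-k+1)\sigma_{k-1}-t_{k-1}$ and $y=\kappa_it_{k-1}$. Then
$$
(k+1)U\sigma_{k+1}\leq k(m-k-1)\sigma_k^2+(k+1)y\sigma_k-\frac mky^2.
$$
\end{proposition}

\begin{proof}
If $k=m$, then $y=\sigma_m$ and both sides vanish. So let $N=m-k\geq1$. We have $\sigma_j=t_j+\kappa_it_{j-1}$, with $t_{-1}=t_m=0$. Thus $U=Nt_{k-1}+(N+1)\kappa_it_{k-2}$. Set
$$
V=t_k+\frac{k-1}ky=\sigma_k-\frac yk,\qquad\vartheta=\frac{(k-1)(N-1)}{(k+1)N}\in[0,1).
$$
We claim that
\begin{equation}\label{two}
U\kappa_it_k\leq NyV,\qquad U(t_{k+1}+\vartheta\kappa_it_k)\leq\frac{k(N-1)}{k+1}V^2.
\end{equation}
The first inequality follows from Newton's inequality $k(N+1)t_{k-2}t_k\leq(k-1)Nt_{k-1}^2$. The second is trivial if $N=1$, and is Newton's inequality if $k=1$.

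For $2\leq k\leq m-2$, put $E_j=t_j/\binom{m-1}j$. By Rolle's theorem, directional derivatives of a product of real linear forms in $(X,Y)$ are again such products, or zero. Apply $\partial_X^{m-k-2}\partial_Y^{k-2}(c\,\partial_X+\partial_Y)$ to $\prod_{l\neq i}(X+\kappa_lY)$. The resulting quadratic form has nonnegative discriminant, that is,
$$
(E_{k-1}+cE_{k-2})(E_{k+1}+cE_k)\leq(E_k+cE_{k-1})^2.
$$
The choice $c=(k-1)\kappa_i/N$ gives the second inequality in \eqref{two}.

Adding $1-\vartheta$ times the first inequality to the second, we find
$$
(k+1)U\sigma_{k+1}\leq k(N-1)V^2+(2N+k-1)yV=\Big(\sigma_k-\frac yk\Big)\big(k(N-1)\sigma_k+my\big),
$$
which is the assertion.
\end{proof}

For a strictly $k$-convex hypersurface, define
$$
\cD(\Sigma)=\binom mk^{-1}\int_\Sigma\rho\left(\sigma_k|w|^2+\frac m{k^2}\frac{|T_{k-1}Aw|^2}{\sigma_k}\right)d\Sigma.
$$

\begin{proposition}\label{mono2}
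For the speed \eqref{flow2} we have $\frac d{dt}W_k=0$ and $\frac d{dt}\I_k\leq-\cD$.
\end{proposition}

\begin{proof}
The function $F\sigma_k$ is a divergence, so $W_k$ is constant. As $\nabla p=\rho Aw$, integration by parts gives $k\int pF\sigma_k=-\int\rho\langle T_{k-1}Aw,w\rangle$. Also $(k+1)\int p\sigma_{k+1}=(m-k)\int\rho\sigma_k$. Hence
$$
\binom mk\frac{d\I_k}{dt}=(k+1)\int_\Sigma F(p\sigma_k+\rho\sigma_{k+1})\,d\Sigma=\int_\Sigma\frac{\rho\,Q(w)}{k\sigma_k}\,d\Sigma,
$$
where
\begin{align*}
Q(w)={}&(k+1)\big(\tr T_{k-1}-\langle T_{k-1}w,w\rangle\big)\sigma_{k+1}\\
&-k(m-k)\sigma_k^2-(k+1)\sigma_k\langle T_{k-1}Aw,w\rangle.
\end{align*}
In a principal frame, $Q(w)=(1-|w|^2)Q(0)+\sum_iw_i^2Q(e_i)$. Newton's inequality says that $Q(0)\leq0$, and Proposition \ref{algebra} says that $Q(e_i)\leq-k\sigma_k^2-\frac mk|T_{k-1}Ae_i|^2$. Since $|w|<1$, the result follows.
\end{proof}

Both speeds depend on the normal as well as on $A$. For \eqref{flow2}, the curvature estimate rests on the following joint convexity.

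\begin{proposition}\label{convex}
The function $\psi(A,X)=\langle T_{k-1}X,X\rangle/\sigma_k$ is convex on $\Gamma_k\times\mathbb{R}^m$ and nonincreasing in $A$.
\end{proposition}

\begin{proof}
Since $X\otimes X$ has rank at most one, $\sigma_k(A-tX\otimes X)=\sigma_k(A)(1-t\psi)$. Therefore, for $s>0$, we have $\psi(A,X)<s$ if and only if $A-s^{-1}X\otimes X\in\Gamma_k$. The map $(X,s)\mapsto s^{-1}X\otimes X$ is convex for the order of symmetric matrices, and $\Gamma_k$ is convex and stable under adding positive semidefinite matrices. So the strict epigraph of $\psi$ is convex, and is stable under increasing $A$.
\end{proof}

\begin{proposition}\label{exist}
Let $\Sigma$ be star-shaped and strictly $k$-convex. The flows starting at $\Sigma$ with speed \eqref{flow1}, $0<\eps<1$, or with speed \eqref{flow2} exist for all time. They remain star-shaped and strictly $k$-convex, and they stay in the region $\min_\Sigma r\leq r\leq\max_\Sigma r$.
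\end{proposition}

\begin{proof}
We follow the usual scheme for inverse curvature flows (compare \cite{Ger,SX}). Regard $F$ as a function of $(A,w,\tau)$, with partial derivatives $-M$, $F_w$ and $F_\tau$.

\emph{Structure of the speeds.} With $S=q+c\tau$,
\begin{equation}\label{Gder}
\partial_qG_c=-\frac{1+c\tau^2}{S^2},\qquad\partial_\tau G_c=-\frac{q^2+c}{S^2}.
\end{equation}
So for \eqref{flow1} we have $M>0$, $F_w=0$, $F_\tau<0$ and $M\cdot A=-q\,\partial_qF$. Also $\tr M\leq k|\partial_qF|$, because $\frac d{ds}q(A+sI)\leq k$. This speed is convex in $(A,\tau)$, since $S$ is concave and $(1+c\tau^2)/S$ is convex in $(\tau,S)$ and decreasing in $S$.

For \eqref{flow2} we have $F_w=-2Pw$, $F_\tau=-1$ and $M\cdot A=\Psi$. With $f=\frac1k\log\sigma_k$ we can write $\Psi=df[b]$ and $M=-d^2f[b,\cdot\,]$. By Proposition \ref{convex}, $F$ is convex in $A$, and $-d^2f[B,B']\geq0$ whenever $B,B'\geq0$. For a unit vector $e$ we have $b\geq\rho^{-2}e\otimes e$, so
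$$
\langle Me,e\rangle\geq-\rho^{-2}d^2f[e\otimes e,e\otimes e]=k\rho^{-2}\langle Pe,e\rangle^2>0.
$$
Furthermore,
\begin{equation}\label{trM}
\rho^{-2}/q\leq\Psi\leq1/q,\qquad\Psi^2\leq M\cdot b\leq\tr M\leq k\Psi/q.
\end{equation}
Here $\Psi^2\leq M\cdot b$ expresses the concavity of $e^f$, and the last inequality holds because $T_{k-1}(A+sI)$ is nondecreasing in $s\geq0$.

In both cases, the equation $\partial_t\varphi=F/p$ on $\Sm$ is thus parabolic and convex in $\bar\nabla^2\varphi$. Let $[0,t_*)$ be the maximal interval on which it has a strictly $k$-convex solution. At a spatial extremum of $r$ we have $w=0$, so $F$ has the sign of $1-\tau q$. By \eqref{div}, this is the sign of $T_{k-1}\cdot\nabla^2\rho$. Hence $\max r$ does not increase and $\min r$ does not decrease. Suppose that $t_*<\infty$. Constants below may depend on $\Sigma$, $\eps$ and $t_*$.

\emph{Star-shapedness.} Let
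$$
\cL=\partial_t-M\cdot\nabla^2-\langle\tau F_w-F_\tau w,\nabla\,\cdot\,\rangle.
$$
By \eqref{basic}, \eqref{evol} and the Codazzi equation, $\partial_tp=\rho F-\rho\nabla_wF$ and $\nabla^2p=\rho\nabla_wA+\rho A-pA^2$. Expanding $\nabla_wF$ with \eqref{tauw}, we obtain
$$
\cL p=p\,M\cdot A^2+\rho\Big[F-M\cdot A-(1-|w|^2)\langle F_w,w\rangle+\tau|w|^2F_\tau\Big].
$$
For the speed $G_c$, the bracket equals
$$
\tau S^{-2}\big(c(1-|w|^2)-q^2-2c\tau q-|w|^2q^2\big)\geq-2\tau.
$$
For \eqref{flow2}, it equals $-\tau(1+|w|^2)+2(1-|w|^2)\langle Pw,w\rangle\geq-2\tau$. So both flows satisfy
\begin{equation}\label{Lp}
\cL p\geq(M\cdot A^2-2)\,p.
\end{equation}
Therefore $p\geq e^{-2t}\min_\Sigma p$, and $\bar\nabla\varphi$ is bounded.

\emph{The speed.} In an orthonormal frame moving with the flow, $\partial_tw=\tau\nabla F-\tau Fw$ and $\partial_t\tau=(1-\tau^2)F-\nabla_wF$. Hence
$$
\cL F=(M\cdot A^2+B)F,\qquad B=-\tr M-\tau\langle F_w,w\rangle+(1-\tau^2)F_\tau.
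$$
For \eqref{flow1}, $B\leq0$. For \eqref{flow2}, $B\leq-\Psi^2+2\rho^2\Psi\leq\rho^4$ by \eqref{trM}. By \eqref{Lp} and the maximum principle, $F/p\leq Ce^{Ct}$. Since $\Psi\geq\eps/q$ or $\Psi\geq\rho^{-2}/q$, respectively, $q$ has a positive lower bound. It follows that $F$, $M$, $P$ and $F_\tau$ are bounded.

\emph{The curvature.} Consider a point where the largest principal curvature $\kappa_1$ is at least $1$, and take a principal frame there. Since $\sigma_1>0$, we have $|A|\leq C\kappa_1$. Simons' identity and \eqref{tauw} give
\begin{align*}
M\cdot\nabla_1\nabla_1A&=M\cdot\nabla^2A_{11}+\kappa_1M\cdot A^2-\kappa_1^2M\cdot A+O(\kappa_1),\\
\nabla_1\nabla_1\tau&=\langle w,\nabla A_{11}\rangle-\tau\kappa_1^2+O(\kappa_1).
\end{align*}
For \eqref{flow1}, convexity in $(A,\tau)$ gives
\begin{equation}\label{F11}
\nabla_1\nabla_1F\geq-M\cdot\nabla_1\nabla_1A+F_\tau\nabla_1\nabla_1\tau+E
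\end{equation}
with $E=0$.

For \eqref{flow2}, fix smooth vector fields $V_1,\ldots,V_n$ on $\Hn$ such that $\sum V_j\otimes V_j$ is the positive definite tensor $\mathrm{Id}-D\log\rho\otimes D\log\rho$. Their tangential parts $X_j$ satisfy $\sum X_j\otimes X_j=b$ and $\sum\langle V_j,\xi\rangle X_j=-\tau w$. In particular $\Psi=\frac1k\sum\psi(A,X_j)$. By Proposition \ref{convex}, \eqref{F11} holds with $E=2\sum\langle PX_j,\nabla_1\nabla_1X_j\rangle$. Differentiating $\nabla_1X_j=(D_1V_j)^\top-\langle V_j,\xi\rangle Ae_1$, we get
$$
\nabla_1\nabla_1X_j=-\kappa_1^2\langle X_j,e_1\rangle e_1-\langle V_j,\xi\rangle\nabla A_{11}+O(\kappa_1),
$$
and so $E=-2P_{11}b_{11}\kappa_1^2-\tau\langle F_w,\nabla A_{11}\rangle+O(\kappa_1)$.

Inserting these relations in \eqref{evol}, we find in both cases
$$
\cL A_{11}\leq\kappa_1M\cdot A^2+Z\kappa_1^2+C\kappa_1.
$$
For \eqref{flow1}, formulae \eqref{Gder} give
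$$
Z=-M\cdot A-F+\tau F_\tau=-\frac{2(1-\eps)}{q+\gamma\tau}-\frac{2\eps}q<0.
$$
For \eqref{flow2},
$$
Z=-M\cdot A-F+\tau F_\tau+2P_{11}b_{11}=-2\sum_{i\geq2}P_{ii}b_{ii}<0.
$$
Together with \eqref{Lp}, the maximum principle applied to $\log(\kappa_1/p)$ shows that $\kappa_1$ is bounded on $[0,t_*)$.

As $H_k\geq q^k$, the operator $A$ stays in a compact subset of $\Gamma_k$. The equation for $\varphi$ is therefore uniformly parabolic, and $\varphi$ is bounded in $C^2$. Krylov's $C^{2,\alpha}$ estimate for convex equations \cite{Kry} and Schauder theory bound all derivatives. So the solution extends past $t_*$, a contradiction.
\end{proof}

These estimates are not uniform in time. The next proposition takes the place of a convergence theorem.

\begin{proposition}\label{limit}
Let $\Sigma_i$ be star-shaped, strictly $k$-convex hypersurfaces in a region $0<R_0\leq r\leq R_1$, with $\cD(\Sigma_i)\to0$. Then, along a subsequence, their radial functions converge in $L^1(\Sm)$ to a constant $R\in[R_0,R_1]$, and $\I_k(\Sigma_i)\to\I_k(S_R)$, $W_k(\Sigma_i)\to W_k(S_R)$.
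\end{proposition}

\begin{proof}
All limits are taken as $i\to\infty$. Put
$$
a_j=\int_{\Sigma_i}\sigma_j|\nabla\rho|^2,\qquad c_j=\int_{\Sigma_i}\langle T_{j-1}A\nabla\rho,\nabla\rho\rangle.
$$
By hypothesis and the Cauchy--Schwarz inequality, $a_k,c_k\to0$. For $j<k$ we have $c_j\leq a_j$, since $T_j>0$. For $1\leq j\leq k$, integrating the divergence of $(\lambda-p)T_{j-1}\nabla\rho$ gives
$$
\int_{\Sigma_i}\frac{|\nabla\rho|^2}{\lambda+p}\big[(m-j+1)\rho\sigma_{j-1}-jp\sigma_j\big]+\int_{\Sigma_i}\frac\rho\lambda\langle T_{j-1}\nabla\rho,\nabla\rho\rangle=c_j.
$$
Thus $\frac12a_{j-1}\leq ja_j+c_j$, and by descending induction $a_j\to0$ for all $0\leq j\leq k$.

Since $a_0=\int_{\Sm}\lambda^{m+2}(v-v^{-1})\,d\theta$, we get $v\to1$ and $\bar\nabla\varphi\to0$ in $L^1$. By the Poincar\'e inequality, a subsequence of the radial functions converges in $L^1$ to a constant $R$. In particular the volumes converge.

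Let $\chi$ be a smooth function of $r$. Multiply \eqref{div} by $\chi/\lambda$ and integrate. Since $0<T_{j-1}\leq m\sigma_{j-1}I$ and $0\leq1-p/\lambda\leq|\nabla\rho|^2/\lambda^2$, we obtain
$$
\int_{\Sigma_i}\chi H_j=\int_{\Sigma_i}\chi\coth r\,H_{j-1}+O(a_{j-1}+a_j)\qquad(1\leq j\leq k).
$$
By induction on $j$, $\int_{\Sigma_i}\chi H_j\to\int_{S_R}\chi H_j$ for all $0\leq j\leq k$ and all $\chi$. Now take $\chi=1$ and $\chi=\rho$.
\end{proof}

The last two propositions of this section concern the case $k=0$.

\begin{proposition}\label{profile}
Formulae \eqref{defa} and \eqref{defJ} define a smooth, strictly convex function on $(0,\infty)$, with $\J'(\alpha)=\cosh R$. It satisfies $\J(\alpha)^2>\alpha^2+\frac m{m+2}\alpha^{2+2/m}$.
\end{proposition}

\begin{proof}
As $m\cosh R\int_0^R\sinh^{m-1}r\,dr>\sinh^mR$, equation \eqref{defa} has a unique solution $a\in(0,R)$. Differentiation gives $ma'\sinh^{m-1}a=\sinh^{m+1}R/\cosh^2R$, and then $d\J/dR=\cosh R\,d\alpha/dR>0$. Also $\J/\cosh R<\alpha<\J$. Hence $\alpha$ increases from $0$ to $\infty$, and $\alpha\sim R^m$ as $R\to0$. This proves the first assertion.

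Put $\Theta_0=\frac m{m+2}$, $z=\alpha^{2/m}$ and $y=(\J/\alpha)^2-1>0$. As $\alpha\to0$ we have $\J'=1+\frac z2+o(z)$, so $y/z\to\Theta_0$. To prove that $y>\Theta_0z$, it therefore suffices to show that $(y/z)'>0$ wherever $y\leq\Theta_0z$.

Suppose that $y\leq\Theta_0z$ and $(y/z)'\leq0$ at some $\alpha$, and put $t=\frac y{m(1+y)}\in(0,\frac1m)$. Then $\alpha y'\leq2y/m$, so $\cosh R=\J'\leq(1+t)\sqrt{1+y}$. Consequently
$$
\sinh^2R\leq\frac y{\Theta_0}\Big(1+\frac t{m+2}\Big),\qquad\sinh^ma=\alpha-\frac{\J}{\cosh R}\leq\frac{\alpha t}{1+t}\leq\frac\alpha{m+1}.
$$
With $c=(m+1)^{-2/m}$, formula \eqref{defJ} now gives
$$
1+y\leq(1+cz)\Big(\frac y{\Theta_0z}\Big)^m\Big(1+\frac t{m+2}\Big)^m\leq\Big(1+\frac{cy}{\Theta_0}\Big)\Big(1+\frac t{m+2}\Big)^m.
$$
Hence $1-\frac{mt}{m+2}\leq(1+\frac t{m+2})^{-m}\leq1-mt+(m+2)ct$, which means that
$$
m+1\leq\Big[\Big(1+\frac2m\Big)\Big(1+\frac1{m+1}\Big)\Big]^{m/2}.
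$$
The right side is $8/3$ for $m=2$, is $(25/12)^{3/2}<4$ for $m=3$, and is always less than $e^{3/2}<5$. This is a contradiction.
\end{proof}

The almost extremal hypersurfaces for $k=0$ are spheres carrying many thin spikes.

\begin{proposition}\label{spikes}
Given $\beta,\ell>0$, there are smooth functions $f_i:\Sm\to[0,\ell]$ such that, with $v_i=(1+|\bar\nabla f_i|^2)^{1/2}$, we have $\overline{\dv}(\bar\nabla f_i/v_i)<\beta/v_i$ and
$$
\liminf_{i\to\infty}\int_{\Sm}\chi(f_i)v_i\,d\theta\geq\omega\Big(\chi(0)+\beta\int_0^\ell\chi(t)\,dt\Big)
$$
for every continuous $\chi\geq0$ on $[0,\ell]$.
\end{proposition}

\begin{proof}
Fix a small $\eta>0$. Choose a smooth $\zeta:[0,1]\to[0,1-\eta]$, supported in $(\eta,1)$, with $m\int_0^1\zeta(s)s^{m-1}ds>1-2\eta$. Choose also a smooth nondecreasing $\vartheta$ that equals $0$ on $[0,1-\eta]$ and $1$ on $[1,\infty)$.

Let $B\subset\Sm$ be a ball of radius $\delta$, small in terms of these data, and let $s$ be the distance from its center. For $0<\eps\leq\eta\delta$ put
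$$
\Phi(s)=\beta\int_s^\delta\zeta(t/\delta)\sin^{m-1}t\,dt,\qquad y(s)=\frac{\vartheta(s/\eps)\Phi(s)}{\sin^{m-1}s},\qquad f(s)=\int_s^\delta\frac{y\,dt}{\sqrt{1-y^2}}.
$$
The function $\Phi$ is constant on $[0,\eta\delta]$, and $|\mathbb{S}^{m-1}|\Phi(0)\geq(1-2\eta)\beta|B|$. We have $y=O(\delta)$ on $[\eta\delta,\delta]$, and on all of $[0,\delta]$ when $\eps=\eta\delta$.

As $\eps$ decreases, $y$ increases, and since $m\geq2$ its maximum reaches $1$ at some first value $\eps_*>0$. This is an interior maximum of a smooth function, so $f(0)\to\infty$ as $\eps\downarrow\eps_*$. We may therefore fix $\eps>\eps_*$ with $f(0)=\ell$. Then $f$ is smooth, constant near the center, and compactly supported in $B$.

We have $\overline{\dv}(\bar\nabla f/v)=-(y\sin^{m-1}s)'/\sin^{m-1}s$. This is nonpositive for $s\leq\eta\delta$. For $s\geq\eta\delta$ it is at most $(1-\eta)\beta<\beta/v$, and there $f\leq\eta$. Since $y(\eps)<1$, we have $\sin^{m-1}\eps>\Phi(0)$. For $0<t<\ell$, the set $\{f=t\}$ contains a sphere of radius at least $(1-\eta)\eps$. Its area is thus at least $(1-\eta)^{m-1}(1-2\eta)\beta|B|$.

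By Vitali's theorem, finitely many disjoint balls of this kind cover measure at least $(1-\eta)\omega$. Define $f$ as above in each of them, and by $0$ elsewhere. Use $v\geq1$ on $\{f\leq\eta\}$, and use $v\geq|\bar\nabla f|$ and the coarea formula on $\{f>\eta\}$. This gives
$$
\int_{\Sm}\chi(f)v\,d\theta\geq(1-O(\eta))\,\omega\Big(\min_{[0,\eta]}\chi+\beta\int_\eta^\ell\chi\Big).
$$
Now let $\eta\to0$.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $R>0$, and let $a$ and $\alpha$ be as in \eqref{defa} and \eqref{defJ}. Set
$$
\chi(r)=(\cosh R-\cosh r)_+\sinh^mr,\qquad\zeta(r)=\int_r^\infty\frac{\chi(s)}{\sinh s}\,ds,\qquad g=\chi+m\rho\zeta.
$$
The function $g$ vanishes for $r\geq R$, and for $r<R$
$$
g'(r)=\sinh r\Big(m\cosh R\int_r^R\sinh^{m-1}s\,ds-\sinh^mR\Big).
$$
So $g$ has its only maximum at $a$, where $g(a)=\cosh R\,\sinh^ma=\alpha\cosh R-\J(\alpha)$.

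By \eqref{graph}, $H_1\geq0$ means $\overline{\dv}(\bar\nabla\varphi/v)\leq m\rho/v$. Multiply by $\zeta(r)$ and integrate. As $\bar\nabla\zeta=-\chi\bar\nabla\varphi$, we get $\int\chi(v-v^{-1})\,d\theta\leq\int m\rho\zeta v^{-1}d\theta$. Therefore
\begin{equation}\label{legendre}
|\Sigma|\cosh R-\I_0\leq\int_{\Sm}\chi v\,d\theta\leq\int_{\Sm}\frac gv\,d\theta\leq\omega\big(\alpha\cosh R-\J(\alpha)\big).
\end{equation}
The last inequality is strict unless $\Sigma=S_a$, and in that case the middle one is strict. Choosing $R$ so that $\omega\alpha=|\Sigma|$ proves the first inequality in \eqref{kzero}. The second is Proposition \ref{profile}.

Next, fix $\alpha$ and apply Proposition \ref{spikes} with $\beta=m\cosh a$ and $\ell=\int_a^Rdr/\sinh r$. The graphs $\Sigma_i$ of $\varphi=\log\tanh(a/2)+f_i$ lie in $\{a\leq r\leq R\}$, and they have $H_1>0$ by \eqref{graph}. Since $d\varphi=dr/\sinh r$,
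$$
\liminf\big(|\Sigma_i|\cosh R-\I_0(\Sigma_i)\big)\geq\omega g(a)=\omega\big(\alpha\J'(\alpha)-\J(\alpha)\big).
$$
Since $\I_0(\Sigma_i)>\omega\J(|\Sigma_i|/\omega)$ and $\J$ is strictly convex, this forces $|\Sigma_i|\to\omega\alpha$ and $\I_0(\Sigma_i)\to\omega\J(\alpha)$.

Finally, suppose that the inequality between the outer terms of \eqref{kzero} holds, with $\Theta>0$ in place of $\Theta_0=\frac m{m+2}$, for all star-shaped hypersurfaces with $H_1\geq1$. Take $f_i$ from Proposition \ref{spikes} with $\beta=m$ and any $\ell$, and put
$$
N_j=\frac1\omega\int_{\Sm}e^{j(f_i-\ell)}v_i\,d\theta.
$$
Consider the graph of $\varphi=\log(\eps/2)+f_i-\ell$ as $\eps\to0$. By \eqref{graph}, $H_1\to\infty$ uniformly. Also $|\Sigma|\sim\omega\eps^mN_m$ and $\I_0-|\Sigma|\sim\frac12\omega\eps^{m+2}N_{m+2}$. Our assumption thus gives $N_{m+2}\geq\Theta N_m^{1+2/m}$, and so
$$
N_m-N_{m+2}\leq\max_{N>0}\big(N-\Theta N^{1+2/m}\big)=\frac2{m+2}\Big(\frac{\Theta_0}\Theta\Big)^{m/2}.
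$$
By Proposition \ref{spikes}, the lower limit of the left side as $i\to\infty$ is at least $m\int_{-\ell}^0(e^{mt}-e^{(m+2)t})\,dt$. This tends to $\frac2{m+2}$ as $\ell\to\infty$. Hence $\Theta\leq\Theta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
(i) Let $Y$ be a spherical harmonic with eigenvalue $\mu>0$ and $\int Y^2=1$. For small $\eps$, the graph of $r=R+\eps Y$ is horospherically convex. With $s=\sinh R$ and $c=\cosh R$,
\begin{align*}
|\Sigma|&=\omega s^m+\eps^2\big(\tfrac12\mu s^{m-2}+C_1\big)+O(\eps^3),\\
\I_0&=\omega cs^m+\eps^2\big(\tfrac12\mu cs^{m-2}+C_2\big)+O(\eps^3),
\end{align*}
where the constants $C_j$ depend only on $m$ and $R$. For $k=0$, the right side of \eqref{GWW} is a function of $|\Sigma|$ with value $\omega cs^m$ and derivative $c+s^2/(mc)$ at $\omega s^m$. So the left side minus the right side equals
$$
\eps^2\Big(C_3-\frac{\mu s^m}{2mc}\Big)+O(\eps^3).
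$$
For a fixed large $\mu$, this is negative for all small $\eps\neq0$.

(ii) We stack many thin discs and join them by necks. Write the metric as $ds^2+\cosh^2s\,dz^2+\sinh^2s\,h_{\mathbb{S}^{m-1}}$, where $s$ is the distance to a geodesic through the origin. For small $\eps>0$, the convex function
$$
y(s)=(\eps/s)^{1/m}+s^{1/\eps}
$$
is at most $1$ exactly on an interval $[s_-,s_+]\subset(0,1)$. As $\eps\to0$, it tends to $0$ locally uniformly in $(0,1)$.

The solution of $\ddot s=-yy'$ with $s(0)=s_+$, $\dot s(0)=0$ satisfies $\dot s^2=1-y^2$ and oscillates between $s_-$ and $s_+$. With $\dot z=y/\cosh s$ and $z(0)=0$, it gives a curve parametrized by arc length $t$. Rotating this curve produces an embedded hypersurface. Its principal curvatures are $y\coth s$, with multiplicity $m-1$, and $y'+y\tanh s$. Since $y'\geq-\frac1my\coth s$, it is strictly $(m-1)$-convex.

Consider one half period. Given $\eta\in(0,\frac14)$, for small $\eps$ we have $y\leq\eta$ on $[s_-+\eta,s_+-\eta]$. By convexity, $1-y\geq|s-s_\pm|/(2\eta)$ on the two remaining intervals. Hence $\int y\,dt\leq C\eta$. So the height of the half period tends to $0$ with $\eps$, and its length is at most $\int(|\dot s|+y)\,dt\leq2$. Its area is at least a constant $c>0$. As $k\leq m-1$ and $\int|y'|\,dt\leq2\int_0^1(1-y^2)^{-1/2}dy=\pi$, it contributes at most $C\int(1+|y'|)\,dt\leq C'$ to $\int H_k\,d\Sigma$.

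Take $N$ full periods, with $\eps$ so small that their total height is at most $1$. Close both ends by continuing the curve with $y$ replaced by a smooth nondecreasing $\tilde y\leq s/s_+$ on $[0,s_+]$, equal to $y$ near $s_+$ and to $\tanh s$ near $0$. This is possible because $y'(s_+)>1/s_+$ for small $\eps$. The caps are convex, and they are smooth because near the axis they are pieces of horospheres. Their profiles have length at most $\pi/2$, so the same estimate bounds their contribution to $\int H_k\,d\Sigma$.

We obtain embedded, strictly $k$-convex spheres in a fixed ball, with $|\Sigma|\geq cN$ and $\I_k\leq CN$. The right side of \eqref{GWW} is at least a constant times $N^{n/(n-1)}$. So \eqref{GWW} fails for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The functions $\phi_j(R)=\I_j(S_R)=\omega\cosh^{j+1}R\,\sinh^{m-j}R$ and $W_j(S_R)$ are strictly increasing in $R$. Define the radii $r_j$ ($j<m$) and $s_j$ by $\phi_j(r_j)=\I_j(\Sigma)$ and $W_j(S_{s_j})=W_j(\Sigma)$. The existence of $s_j$ will be part of the proof. We show that, for $0\leq k\leq m$, every star-shaped $k$-convex $\Sigma$ satisfies
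$$
(\mathrm A_k)\quad\I_k\geq\phi_k(r_{k-1}),\qquad\qquad(\mathrm B_k)\quad\I_k\geq\phi_k(s_k),
$$
and that equality in either one holds only for spheres centered at the origin. This suffices, because the statements of lower order give $r_{-1}\leq\dots\leq r_{k-1}$ and $s_l\leq r_l$ for $l<k$. Inequality \eqref{GWW} is case (b) with $l=1$.

\emph{The case $k=0$.} We recall the argument of Li and Xu \cite{LX}. The map $(r,\theta)\mapsto\theta\sinh r$ pulls the Euclidean metric back to the hyperbolic metric plus $d\rho^2$. So the image of $\Omega$ has volume $\I_{-1}/n$ and perimeter $\int_\Sigma\sqrt{\rho^2-p^2}\,d\Sigma$. The triangle inequality for integrals and the Euclidean isoperimetric inequality give
$$
\I_0^2\geq\Big(\int_\Sigma p\Big)^2+\Big(\int_\Sigma\sqrt{\rho^2-p^2}\Big)^2\geq\omega^2\big(\sinh^{2m+2}r_{-1}+\sinh^{2m}r_{-1}\big)=\phi_0(r_{-1})^2.
$$
Equality forces $\tau$ to be constant. This proves $(\mathrm A_0)$ with its equality case. The centered ball minimizes $\int_\Omega\rho$ among regions of given volume, so $s_0\leq r_{-1}$ and $(\mathrm B_0)$ follows.

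\emph{Proof of $(\mathrm A_k)$.} Let $k\geq1$ and assume $(\mathrm A_{k-1})$. With $\Lambda=\coth r_{k-1}$, that statement gives $\Lambda\I_{k-2}\leq\I_{k-1}$. Hence
\begin{equation}\label{ind}
\I_k-2\Lambda\I_{k-1}+\Lambda^2\I_{k-2}\leq\I_k-\phi_k(r_{k-1})
\end{equation}
on every star-shaped $k$-convex hypersurface.

Suppose that $(\mathrm A_k)$ fails for some $\Sigma$. By Remark \ref{approx}, we may take $\Sigma$ strictly $k$-convex. Choose $0<R<r_{k-1}(\Sigma)$ with $\delta=\phi_k(R)-\I_k(\Sigma)>0$, and put $t_1=\delta^{-1}\I_k(\Sigma)\coth^2R$. Run the flow \eqref{flow1} with $\eps>0$ so small that $e^{-\eps kt_1}\I_{k-1}(\Sigma)\geq\phi_{k-1}(R)$. By Propositions \ref{exist} and \ref{mono1}, it exists on $[0,t_1]$ and satisfies $r_{k-1}\geq R$ there. By \eqref{dI1} and \eqref{ind},
$$
\frac{d\I_k}{dt}\leq-\delta\tanh^2R\qquad\text{whenever }t\leq t_1\text{ and }\I_k(\Sigma_t)\leq\I_k(\Sigma).
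$$
So this bound holds on all of $[0,t_1]$, and $\I_k(\Sigma_{t_1})\leq0$. This is impossible, since $\Sigma_{t_1}$ is strictly $k$-convex.

\emph{Equality in $(\mathrm A_k)$.} We adapt an argument of Guan and Li \cite{GL}. Let $\Sigma_+=\{H_k>0\}$. This is the set where $A\in\Gamma_k$, it is open, and it contains the points farthest from the origin. Small variations compactly supported in $\Sigma_+$ keep $\Sigma$ star-shaped and $k$-convex. If equality holds, then $\Sigma$ minimizes $\I_k-\phi_k\circ\phi_{k-1}^{-1}(\I_{k-1})$. By \eqref{var}, there is a constant $\mu>0$ such that
$$
(k+1)\tau H_k+(m-k)H_{k+1}=\mu\big(k\tau H_{k-1}+(m-k+1)H_k\big)\quad\text{on }\Sigma_+.
$$
Newton's inequality then gives $(k+1)q+(m-k)q^2\geq\mu k\min_\Sigma\tau$. So $H_k\geq q^k$ has a positive lower bound on $\Sigma_+$. Hence $\Sigma_+$ is closed and equals $\Sigma$.

Thus $\Sigma$ is critical for all variations. The speed $G_\gamma$ gives $\frac d{dt}\I_{k-1}=0$, and therefore $\frac d{dt}\I_k=0$. By \eqref{ind}, equality holds in \eqref{dI1}. So $\tau$ is constant and $\Sigma$ is a centered sphere.

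\emph{Proof of $(\mathrm B_k)$.} Let $k\geq1$, let $\Sigma$ be strictly $k$-convex, and run the flow \eqref{flow2}. By Propositions \ref{exist} and \ref{mono2}, $\int_0^\infty\cD(\Sigma_t)\,dt\leq\I_k(\Sigma)$. So $\cD(\Sigma_{t_i})\to0$ for some $t_i\to\infty$. Since $W_k$ is constant, the radius given by Proposition \ref{limit} is $s_k(\Sigma)$. Therefore
\begin{equation}\label{deficit}
\I_k(\Sigma)-\phi_k(s_k)\geq\int_0^\infty\cD(\Sigma_t)\,dt\geq0
\end{equation}
and
\begin{equation}\label{sandwich}
\min_\Sigma r\leq s_k\leq\max_\Sigma r.
\end{equation}
By Remark \ref{approx}, $(\mathrm B_k)$ and \eqref{sandwich} extend to all star-shaped $k$-convex hypersurfaces.

\emph{Equality in $(\mathrm B_k)$.} Suppose that $\I_k(\Sigma)=\phi_k(R)$ with $R=s_k(\Sigma)$. Approximate $\Sigma$ by strictly $k$-convex hypersurfaces $\Sigma^i$, and flow each of them by \eqref{flow2}. By \eqref{deficit}, $\int_0^\infty\cD(\Sigma^i_t)\,dt\to0$, so there are times $t_i\to0$ with $\cD(\Sigma^i_{t_i})\to0$. By Proposition \ref{limit} and the conservation of $W_k$, a subsequence of the radial functions of $\Sigma^i_{t_i}$ tends to $R$ in $L^1$. Along the flow, the radial function satisfies $\partial_tr=Fv\geq-\tau v\geq-1$. It follows that $r\leq R$ on $\Sigma$.

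Suppose that $r<R$ at a point of $\Sigma_+$. A small outward variation near this point keeps the hypersurface star-shaped, $k$-convex and inside $\{r\leq R\}$, and it increases $W_k$ by \eqref{var}. This contradicts \eqref{sandwich}. Hence $\Sigma_+\subset S_R$, so $H_k=\coth^kR$ on $\Sigma_+$. Then $\Sigma_+$ is closed, and $\Sigma=S_R$.
\end{proof}

\begin{remark}
For $k\geq1$ and convex $\Sigma$, inequality \eqref{GWW} holds wherever the origin lies. Indeed, moving the origin to the nearest point of $\overline\Omega$ does not increase $\rho$ on $\Sigma$. That point is a limit of interior points, and $\Sigma$ is star-shaped about each of them.
\end{remark}

\end{document}
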